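\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\phit}{\tilde{\phi}}
\newcommand{\ain}{a_{\rm in}}
\newcommand{\aout}{a_{\rm out}}
\newcommand{\bin}{b_{\rm in}}
\newcommand{\bout}{b_{\rm out}}

\title{Correlations in Hawking Radiation from Near-Extremal Collapse\\ at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute correlations in the Hawking radiation of a near-extremal Reissner-Nordstr\"om black hole formed by collapse, at any value of the near-horizon coupling $g=G/(\pi r_0^3T_H)$. We work in the s-wave and at leading order in $r_0T_H$. Bintanja, Kim and Kraus recently treated this problem at first order in $g$ by replacing the collapse state with a thermal one. We instead quantize the shell together with the throat. We show that every correlator is a fixed-energy Schwarzian correlator averaged over the mass distribution of the black hole, and that propagation to null infinity selects a particular Schwinger--Keldysh ordering. This gives the two-quantum correlator exactly in $g$, and the full connected four-point function at order $g$ in elementary closed form. The earlier result is one of its two terms, with a coefficient set by the variance of the mass. For a sharp mass only the other term survives, and the long-range intensity correlation has the opposite sign to the thermal one. The anticorrelation persists at every $g$, with the coincidence rate falling to $3/16$ of its uncorrelated value as $g\to\infty$.
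\end{abstract}

\tableofcontents

\section{Introduction}

Consider a spherical shell of charged null matter that falls in from infinity and forms a Reissner-Nordstr\"om black hole just above extremality, as in Figure \ref{fig}. A free field that starts in its vacuum ends up as thermal radiation on $\Ic^+$ \cite{Hawking}. Close to extremality the free field approximation fails even though curvatures are small \cite{Preskill}, because the long AdS$_2$ throat outside the horizon fluctuates \cite{AP,Jensen,MSY,EMV}. The strength of these fluctuations is
\begin{equation}
g=\frac{G}{\pi r_0^3T_H}\,,
\end{equation}
where $r_0$ is the extremal radius and $T_H$ is the Hawking temperature.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\fill[green!12] (0,0)--(-2,2)--(0,4)--cycle;
\draw[thick] (0,0)--(0,4);
\draw[red,very thick,->] (0.7,-0.7)--(-3,3);
\draw[blue,thick] (-2,2)--(0,4);
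\draw[->] (-1.5,0.5)--(0,2);
\draw[->] (0,2)--(-0.85,2.85);
\draw[dashed,->] (0,2)--(1.3,3.3);
\node[red,left] at (-3,3) {shell};
\node[blue,above left] at (-0.9,3.1) {horizon};
\node[left] at (-1.5,0.4) {flat space};
\node[right] at (0,1) {mouth};
\node[right] at (0.05,0.1) {$t_s$};
\node[right] at (1.3,3.3) {to $\Ic^+$};
\end{tikzpicture}
\caption{The throat (shaded) left behind by the shell. Outgoing modes cross the shell and are reflected at the mouth, apart from a small part that escapes.}
\label{fig}
\end{figure}

Bintanja, Kim and Kraus (BKK) \cite{BKK} recently asked what these fluctuations do to the radiation. They solved the s-wave constraints outside a shell on a fixed trajectory and worked to first order in $g$. To obtain explicit answers they went to late times, replaced the collapse state with a thermal state, and attached a transmission coefficient to each field. For two massless fields, their connected four-point function is
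\begin{equation}\label{bkk}
\langle V_1V_2W_3W_4\rangle_c=\frac{1}{C_Q}\Big(T_H\p_{T_H}\langle V_1V_2\rangle\Big)\Big(T_H\p_{T_H}\langle W_3W_4\rangle\Big)\,,
\end{equation}
where $C_Q$ is the heat capacity. They also computed the one-loop energy flux and interpreted it as a shift of the mass by $\frac32T_H$, under an assumption that they left open.

A good deal is known about the throat at finite $g$. The Schwarzian theory is exactly solvable \cite{BAK,MTV,KS,Yang}. Its two-point function gives the emission rate of a black hole of given temperature or energy \cite{Mertens,BMV,BIPU}, and these rates have been used to evolve the energy distribution during evaporation \cite{Biggs}. Those works take the state of the black hole as an input. Turiaci and Wu \cite{TW} quantize a weakly charged shell that falls into an existing throat and find the final energy distribution. Our aim is to start from a shell falling into empty space and end with the multi-point functions on $\Ic^+$, without expanding in $g$.

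The first step is to identify the state. Let $E$ be the mass above extremality, and let $O(t)$ be the outgoing field at the mouth of the throat. We show that
\begin{equation}\label{main1}
\langle O(t_1)\cdots O(t_n)\rangle=\int_0^\infty dE\,\varrho(E)\,\Gc_E(t_1,\dots,t_n)\,,
\end{equation}
where $\Gc_E$ is the Schwarzian correlator at fixed energy and $\varrho(E)$ is the probability distribution of the mass. No other property of the shell's state enters. The mass is conserved, so $\varrho$ is set by the preparation and does not relax to the thermal distribution.

The second step is to reach $\Ic^+$. There the fields $V$ and $W$ commute, while in the throat they fail to commute at order $g$. Attaching transmission coefficients to one fixed operator ordering therefore cannot give the answer. The correct rule, \eqref{scri}, is the one familiar from photodetection theory \cite{Glauber,GC}: annihilation operators go on the forward branch of a Schwinger--Keldysh contour, and creation operators on the backward branch.

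Together these steps determine all correlators on $\Ic^+$. We give the two-quantum correlator exactly in \eqref{Fexact}, and the complete connected four-point function at order $g$ in \eqref{Fg}. The latter has the form
\begin{equation}\label{main2}
\frac{\Var(E)}{C_QT_H^2}\times\big(\text{BKK result}\big)\;+\;\big(\text{exchange term}\big)\,.
\end{equation}
The exchange term is of the same order as \eqref{bkk} and does not depend on $\Var(E)$. For a black hole of sharp mass it is the whole answer. One consequence is that quanta detected far apart in time are anticorrelated, at every value of $g$, whereas a thermal state would give a positive correlation at order $g$.

Like BKK, we keep only the s-wave of massless fields, and we take the modes crossing the shell to be in their ground state. We work at leading order in $r_0T_H$, over times short compared with the mean interval between emissions. Results at finite $g$ also require a choice of quantization, and we use the standard one \cite{KS,JK,PW}. The order $g$ four-point function is a tree-level quantity and does not depend on this choice. Within these assumptions the window $G/r_0^3\ll T_H\ll1/r_0$ of \cite{BKK} is extended to
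\begin{equation}
T_H\ll 1/r_0\,.
\end{equation}

Section \ref{throat} sets up the classical problem in the throat. Section \ref{ham} puts it in Hamiltonian form and identifies the collapse state. In section \ref{exact} we derive \eqref{main1} and evaluate the correlators that we need. The results at null infinity are in section \ref{results}, and section \ref{discuss} contains a discussion. Two appendices give the details of the computations.

\section{The throat of the collapse geometry}
\label{throat}

\subsection{Scaling limit}

We follow the conventions of \cite{BKK}, in which $\phit=r\phi$ is a canonically normalized two-dimensional field. For a black hole of mass $M$ and charge $Q$ we have $r_0=\sqrt G\,Q$, and we define
\begin{equation}
E=M-\frac{Q}{\sqrt G}\,,\qquad C=\frac{r_0^3}{G}\,,\qquad k=\sqrt{2CE}\,,\qquad \kappa=2\pi T_H=\frac kC\,.
\end{equation}
The last relation defines $T_H$ at any $E$. Then $g=2/k$ and $C_QT_H^2=2ET_H$. We send $r_0\to0$ while holding $C$, $E$ and all frequencies fixed. In this limit $r_0T_H$ and $G/r_0^2=r_0/C$ both vanish, while $g$ is arbitrary.

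The region $r-r_0\ll r_0$ outside the shell is then governed by the equations of JT gravity; see \cite{MSY,EMV} and section 5 of \cite{BKK}. The metric is AdS$_2$ and the scalar is free on it,
\begin{equation}\label{ads}
ds^2=-\frac{4r_0^2\,dx\,dy}{(x-y)^2}\,,\qquad \phit=\varphi_{\rm out}(x)-\varphi_{\rm in}(y)\,.
\end{equation}
Here $x$ labels outgoing rays and $y$ labels ingoing rays. The mouth of the throat is the boundary curve $x=y=x(t)$, where $t$ is the exterior time. Write $\bout(t)=\varphi_{\rm out}(x(t))$ and $\bin(t)=\varphi_{\rm in}(x(t))$, and define
\begin{equation}
\chi=\bout-\bin\,,\qquad O=\tfrac12\big(\dot b_{\rm out}+\dot b_{\rm in}\big)\,.
\end{equation}
The energy inside the mouth obeys
\begin{equation}\label{eom}
E=-C\Sch(x,t)\,,\qquad \dot E=\dot b_{\rm in}^2-\dot b_{\rm out}^2=-2\dot\chi\,O\,.
\end{equation}

\subsection{Matching to the exterior}

Far from the black hole, $\phit=\aout(t-r)-\ain(t+r)$. Between the two regions time derivatives are negligible, and the solution is $\phi=A(t)-B(t)/(r-r_0)$, as in Appendix C of \cite{BKK}.

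For $r\gg r_0$ this gives $\phit\approx rA-B$. In the throat it gives $\phit\approx r_0A-Bz/r_0$, where $z=r_0^2/(r-r_0)$ is the tortoise distance from the mouth. We compare these with the expansion of the far solution at small $r$, and of $\bout(t+z)-\bin(t-z)$ at small $z$. The result is
\begin{equation}\label{match}
\aout-\ain=2r_0\,O\,,\qquad \chi=-r_0\big(\dot a_{\rm out}+\dot a_{\rm in}\big)\,.
\end{equation}
At zeroth order in $r_0$ we have $\chi=0$, so the mouth is reflecting. At first order we recover the transmission coefficient $-2i\omega r_0$.

\subsection{Data on the shell}

We use the isometries of \eqref{ads} to put the shell at $y=-\infty$. Then $x$ is an affine parameter along the shell, and the remaining freedom is $x\to\alpha x+x_0$. The outgoing modes are specified by $j(x)=\varphi_{\rm out}'(x)$ for all real $x$, including the modes behind the horizon. Along the shell the radius obeys the focusing equation
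\begin{equation}\label{focus}
\frac{d^2r}{dx^2}=-\frac{G}{r_0}\,j^2\,.
\end{equation}
Since $r$ and $\phi$ are continuous across the shell, the same equation holds on its inner face. So $x$ is also affine as seen from inside.

If the shell passes the mouth at time $t_s$ and $\chi=0$, then up to an affine map
\begin{equation}\label{traj}
x(t)=-\coth\frac{\kappa(t-t_s)}{2}\,,\qquad O(t)=\dot x(t)\,j\big(x(t)\big)\,.
\end{equation}
Every ingoing wave in the throat is the reflection of an outgoing one. The data $E$, $t_s$ and $j(x)$ therefore determine the whole solution.

\section{Hamiltonian formulation with a dynamical shell}
\label{ham}

\subsection{Canonical variables}

Introduce canonical pairs $(x,p)$ and $(\sigma,\Pi)$, together with a chiral boson $\varphi(s)$ with $j=\varphi'$ and $\{\varphi(s),j(s')\}=\frac12\delta(s-s')$. Consider the Hamiltonian
\begin{equation}\label{H}
H_\chi=H-2\chi(t)\,O\,,\qquad H=\frac{\Pi^2}{2C}+p\,e^\sigma\,,\qquad O=e^\sigma j(x)\,.
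\end{equation}
The operator $H$ is the Liouville form of the Schwarzian Hamiltonian \cite{BAK}. Hamilton's equations include
\begin{equation}
\dot x=e^\sigma\,,\qquad \dot\sigma=\frac\Pi C\,,\qquad \dot\Pi=-e^\sigma\big(p-2\chi j(x)\big)\,,\qquad \dot\varphi(s)=-\chi\,\dot x\,\delta(s-x)\,.
\end{equation}
By the last equation, $\varphi(s)$ drops by $\chi$ when the mouth passes $s$. This is the relation $\bin=\bout-\chi$, with $j(x)$ read as the mean of its one-sided limits. The first three equations give
\begin{equation}
-C\Sch(x,t)=-C\big(\ddot\sigma-\tfrac12\dot\sigma^2\big)=H_\chi\,.
\end{equation}
Since $dH_\chi/dt=-2\dot\chi O$, we have reproduced \eqref{eom} for an arbitrary source.

This also fixes the brackets. By the construction of Peierls \cite{Peierls}, the bracket of $O(t)$ with any observable is the change in that observable produced by an impulsive source $\chi$. The two systems respond identically to every source, so the brackets that follow from \eqref{H} are those of the gravitational theory. The shell is now dynamical: modulo affine maps, the four variables $(x,p,\sigma,\Pi)$ are equivalent to its mass $E$ and its arrival time $t_s$.

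\subsection{Quantization}

Neither $H$ nor $O$ contains a product of noncommuting factors, so we can promote them directly to operators. The matter vacuum $|0\rangle$ has $\langle j(s)j(0)\rangle=-1/[4\pi(s-i0)^2]$. It is the unique ground state of
\begin{equation}
P=\int ds:\!j^2\!:\;\geq0\,.
\end{equation}
The combination $p-P$ commutes with both $H$ and $O$. From here through section \ref{exact} we set $2C=1$, so that $E=k^2$.

On the trajectory \eqref{traj} we have $p<0$, and the point $x=-\infty$ lies a finite time in the past. As usual \cite{KS,JK,PW}, we complete the dynamics by passing to the global coordinate,
\begin{equation}
x=\tan\frac\theta2\,,\qquad e^\sigma=e^\eta\,\frac{dx}{d\theta}\,,\qquad \psi(\theta,\eta)=\Big(\frac{dx}{d\theta}\Big)^{1/2}e^{-\frac i2xe^\eta}\,\psi(x,\sigma)\,.
\end{equation}
Direct substitution gives
\begin{equation}\label{Hglobal}
H=\Pi_\eta^2+p_\theta\,e^\eta+\tfrac14e^{2\eta}\,,\qquad O=e^\eta J(\theta)\,,
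\end{equation}
where $J=j\,dx/d\theta$ is the current on the circle. We let $\theta$ range over the real line, and take \eqref{Hglobal} as the definition of the quantum throat. It describes the collapse while the mouth is in the patch $|\theta|<\pi$. We return to this point in section \ref{scope}.

\subsection{The collapse state}
\label{state}

BKK put the outgoing modes in the vacuum of the retarded time inside the shell. At finite $g$ this condition should be stated without reference to a fixed metric. The reason is that one quantum whose wavelength is the distance $4\pi r_0^2T_H$ between the horizons has an interior energy of order $gM$. We therefore require that the modes crossing the shell carry no mass.

To express this in our variables, note that $x\approx-\alpha/(t-t_s)$ just after $t_s$, for some $\alpha>0$. Then \eqref{H} gives $p=-2C/\alpha$. A ray that reaches the mouth at time $t$ left the shell at $z=(t-t_s)/2$, that is, at $r-r_0=-2r_0^2x/\alpha$. Using \eqref{focus}, we find
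\begin{equation}\label{slopes}
\frac{dr}{dx}\Big|_{x=-\infty}=\frac{G}{r_0}\,p\,,\qquad \frac{dr}{dx}\Big|_{x=+\infty}=\frac{G}{r_0}\,(p-P)\,.
\end{equation}
Inside the shell these modes form an outgoing Vaidya geometry, whose mass function drops from some value $m$ to zero. Along the shell $dr/dU=-\frac12(1-2Gm(U)/r)$, and the retarded time $U$ is affine in our limit. The ratio of the two slopes in \eqref{slopes} is thus $1-2Gm/r_0$, and
\begin{equation}
m=\frac{r_0}{2G}\,\frac{P}{P+|p|}\,.
\end{equation}
Collapse into empty space therefore means $P=0$. Because the ground state of $P$ is unique, the density matrix factorizes,
\begin{equation}\label{rho}
\rho=\rho_{\rm shell}\otimes|0\rangle\langle0|\,.
\end{equation}

In this sector the shell moves in the potential $-|p|e^\sigma$, entering from $\sigma=+\infty$. The wave that continues to $\sigma=-\infty$ is $J_{-2ik}(w)$, with $w=2\sqrt{|p|e^\sigma}$. At large $w$ it is proportional to $e^{\pi k}e^{-i(w-\pi/4)}+e^{-\pi k}e^{i(w-\pi/4)}$. So in this quantization the shell is reflected, and fails to make a horizon, with probability $e^{-4\pi k}=e^{-8\pi/g}$. We condition on a black hole being formed. Thus $\rho_{\rm shell}$ is a state with $E>0$ moving towards $\sigma=-\infty$, and is otherwise arbitrary. We denote its energy distribution by $\varrho(E)$.

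\section{Exact scalar correlators in \texorpdfstring{AdS$_2$}{AdS2}}
\label{exact}

\subsection{Reduction to fixed mass}

Let $O(t)=e^{iHt}Oe^{-iHt}$, and define
\begin{equation}
\Gc=\langle0|\,O(t_1)\cdots O(t_n)\,|0\rangle\,,
\end{equation}
with the times in any order. The expectation value is taken only in the matter Fock space, so $\Gc$ is an operator on wavefunctions $\psi(\theta,\eta)$. We now show that on states with $E>0$ it is a function of $H$ alone. The argument uses the $\widetilde{SL}(2,\mathbb R)$ structure developed in \cite{KS,Suh,PW}, and applies equally to several species.

First, $\Gc$ is invariant. Consider
\begin{equation}
Q_\xi=\tfrac12(\xi p_\theta+p_\theta\xi)+\xi'\,\Pi_\eta-\tfrac12\xi''e^\eta\,,\qquad \xi(\theta)=1,\;e^{\pm i\theta}\,.
\end{equation}
These three operators are $p_\theta$ and $L_\pm=e^{\pm i\theta}\big(p_\theta\pm\frac12\pm i\Pi_\eta+\frac12e^\eta\big)$. They obey
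\begin{equation}\label{casimir}
L_\mp L_\pm=H+\big(p_\theta\pm\tfrac12\big)^2\,,
\end{equation}
and commute with $H$. Their action on $O$ is $[Q_\xi,O]=-ie^\eta(\xi J)'$, which is a M\"obius transformation of the current. The matter operator that generates the same transformation annihilates $|0\rangle$ and $\langle0|$. Hence $[Q_\xi,\Gc]=0$, and \eqref{casimir} then gives $[H,\Gc]=0$.

Second, at fixed $p_\theta$ the Hamiltonian \eqref{Hglobal} has a wall at large $\eta$, so its spectrum at $E>0$ is nondegenerate. It follows that $\Gc$ is a function of $E$ and $p_\theta$. The operator $L_+$ raises $p_\theta$ by one unit, and by \eqref{casimir} it annihilates no state with $E>0$. The function is therefore periodic in $p_\theta$,
\begin{equation}
\Gc=\sum_{l\in\mathbb Z}\Gc^{(l)}(H)\,Z^l\,,\qquad Z=e^{2\pi ip_\theta}\,.
\end{equation}
The operator $Z$ translates $\theta$ by $2\pi$.

Third, only $l=0$ occurs. Let $\Kc$ be the space of wavefunctions that are supported in $|\theta|<\pi$ and have $p>0$. On $\Kc$ the potential $pe^\sigma$ is a wall, so evolution is unitary within the patch and $H$ has spectrum $[0,\infty)$. Now act on $\Kc\otimes|0\rangle$ with a string of operators $O(t_i)$. Since $p-P$ is conserved and $P\geq0$, every intermediate state has $p>0$ and stays in the patch. Hence $\Gc\Kc\subset\Kc$. The spaces $Z^l\Kc$ lie in different patches and are mutually orthogonal. For $\psi,\psi'\in\Kc$ and $l\neq0$ we thus have
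\begin{equation}
0=\langle Z^l\psi'|\,\Gc\,|\psi\rangle=\langle\psi'|\,\Gc^{(l)}(H)\,|\psi\rangle\,.
\end{equation}
All positive energies occur in $\Kc$, so $\Gc^{(l)}=0$.

Writing $\Gc_E$ for the value of $\Gc^{(0)}$ at energy $E$, and taking the trace with \eqref{rho}, we obtain \eqref{main1}. The collapse state has $p<0$, but its correlators can be computed in $\Kc$, where the problem is ordinary Liouville quantum mechanics.

Since $\Gc$ commutes with $H$, the correlators are invariant under a common shift of the times. In the scaling limit there is thus no period of equilibration after the shell has passed. At $g=0$ this reduces to the constant flux found in \cite{FNN}.

\subsection{Two-point and four-point functions}

The functions $\Gc_E$ are the known Schwarzian correlators \cite{MTV}. Appendix \ref{liouville} derives them in the form and normalization used here. For two fields we write $V$ and $W$ for the corresponding operators $O$, with $V_i=V(t_i)$ and $t_{ij}=t_i-t_j$. Intermediate energies run over $E_i=k_i^2>0$. The two-point function is
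\begin{equation}\label{two}
\begin{split}
G_E(t)&=\int dE_1\,\gamma(E,E_1)\,e^{i(E-E_1)t}\,,\\
\gamma(E,E_1)&=\frac{E_1-E}{4\pi}\,\frac{\sinh2\pi k_1}{\cosh2\pi k_1-\cosh2\pi k}\,.
\end{split}
\end{equation}
By the previous subsection, an adjacent pair of identical fields acts as the operator $G_H(t)$. This gives two of the four-point orderings at once, while the third involves a new kernel $X$:
\begin{align}
\langle V_1V_2W_3W_4\rangle_E&=G_E(t_{12})\,G_E(t_{34})\,,\label{side}\\
\langle W_4V_2V_1W_3\rangle_E&=\int dE_1\,dE_2\,\gamma(E,E_1)\gamma(E_1,E_2)\,e^{i(E-E_1)t_{43}+i(E_1-E_2)t_{21}}\,,\label{nest}\\
\langle W_4V_2W_3V_1\rangle_E&=\int dE_1\,dE_2\,dE_3\,X(E;E_1,E_2,E_3)\nonumber\\
&\qquad\times e^{i(E-E_3)t_4+i(E_3-E_2)t_2+i(E_2-E_1)t_3+i(E_1-E)t_1}\,.\label{cross}
\end{align}
The kernel $X$ is the one-dimensional integral \eqref{X}.

Equation \eqref{side} is the ordering considered by BKK. After averaging over $\varrho$, its connected part is exactly a covariance,
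\begin{equation}\label{cov}
\langle V_1V_2W_3W_4\rangle_c=\operatorname{Cov}_\varrho\big(G_E(t_{12}),G_E(t_{34})\big)\approx\Var(E)\,\p_EG_E(t_{12})\,\p_EG_E(t_{34})\,,
\end{equation}
where the last form holds for a narrow distribution. Since $\p_E=C_Q^{-1}\p_{T_H}$, this agrees with \eqref{bkk} precisely when $\Var(E)=C_QT_H^2$. For a sharp mass it vanishes at every $g$.

\subsection{Energy flux}

In the normalization of \cite{BKK}, the outgoing flux in the throat is
\begin{equation}
\tilde T_{uu}=2\pi\lim_{t\to0}\Big[\langle O(t)O(0)\rangle+\frac1{4\pi t^2}\Big]\,.
\end{equation}
The integral over \eqref{two} is done in Appendix \ref{liouville}. Restoring $C$, it gives
\begin{equation}\label{flux}
\tilde T_{uu}=\frac{\langle E\rangle}{12C}+\frac{1}{480C^2}\,.
\end{equation}
The second term is of relative order $g^2$. The linear relation between flux and mass, assumed by BKK at one loop and found in the canonical ensemble by Mertens \cite{Mertens}, therefore holds for every collapse state.

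The canonical distribution $\varrho\propto e^{-E/T}\sinh2\pi k$ has $\langle E\rangle=2\pi^2CT^2+\frac32T$. With this value, \eqref{flux} reproduces their correction $\pi gT^2/8$. For a black hole of given mass there is no correction at order $g$.

\section{Correlations in Hawking radiation at null infinity}
\label{results}

\subsection{General formula}

The incoming exterior field is in its vacuum, and has the expansion
\begin{equation}
a(t)=\int_0^\infty\frac{d\omega}{\sqrt{4\pi\omega}}\big(a_\omega e^{-i\omega t}+a_\omega^\dagger e^{i\omega t}\big)\,.
\end{equation}
By \eqref{match} and \eqref{H}, it couples to the throat through
\begin{equation}
S=T\exp\Big(-4ir_0\int dt\,\dot a(t)\,O(t)\Big)\,.
\end{equation}
This is the coupling used in \cite{BIPU,Biggs}. Since $[a(t),\dot a(t')]=\frac i2\delta(t-t')$, it reproduces the first relation in \eqref{match}.

We compute normal-ordered correlators of $\aout=S^\dagger aS$. These determine all others, because $\aout$ has the free commutator. Commute the annihilation operators through $S$ until they reach the vacuum. Each one inserts
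\begin{equation}
2r_0\sqrt{\frac\omega\pi}\int dt\,e^{i\omega t}\,O(t)
\end{equation}
inside the time-ordered product. Creation operators do the same inside $S^\dagger$, which is anti-time-ordered. At leading order in $r_0$ we can drop the remaining exponentials. With $\hat a(\omega)=\int du\,e^{i\omega u}\aout(u)$, and with $\omega$ now of either sign, we find
\begin{multline}\label{scri}
\big\langle:\!\hat a(\omega_1)\cdots\hat a(\omega_n)\!:\big\rangle=(2r_0)^n\int dE\,\varrho(E)\int\prod_idt_i\,e^{i\omega_it_i}\\
\times\Big\langle\,\bar T\Big[\prod_{\omega_i<0}O(t_i)\Big]\;T\Big[\prod_{\omega_i>0}O(t_i)\Big]\Big\rangle_E\,.
\end{multline}
This holds for all $n$ and all $g$, for wave packets that leave after the shell has entered the throat. The greybody factors are included.

For $n=2$, \eqref{two} gives
\begin{equation}\label{n}
\begin{split}
\langle a^\dagger_\omega a_{\omega'}\rangle&=4r_0^2\omega^2\,\delta(\omega-\omega')\int dE\,\varrho(E)\,n(E,\omega)\,,\\
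n(E,\omega)&=\frac{\sinh2\pi k'}{\cosh2\pi k-\cosh2\pi k'}\,,\qquad k'=\sqrt{2C(E-\omega)}\,,
\end{split}
\end{equation}
with $n=0$ for $\omega>E$. This is the microcanonical spectrum of \cite{BMV,BIPU}, obtained here from the collapse.

\subsection{Two-quantum correlator at finite coupling}

Define $F$ by
\begin{equation}
\big\langle:\!\hat a_V(\omega_1)\,\hat a_V(\omega_2)\,\hat a_W(\omega_3)\,\hat a_W(\omega_4)\!:\big\rangle=(2r_0)^4\,2\pi\delta\Big(\sum_i\omega_i\Big)\,F(\omega_i)\,.
\end{equation}
For a single field one sums over the three pairings. The two-quantum correlator is the case $\omega_1,\omega_3>0>\omega_2,\omega_4$.

On each branch of the contour either $V$ or $W$ acts first, which gives four terms. If $V$ acts first on the forward branch, the time integrals are
\begin{equation}
\int_{t_3>t_1}\!dt_1\,dt_3\,e^{i(\omega_1+E_1-E)t_1+i(\omega_3+E_2-E_1)t_3}=2\pi i\,\delta(E_2-E+\omega_1+\omega_3)\,R_1(E_1)\,,
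\end{equation}
where
\begin{equation}
R_i(E')=\frac{1}{E-|\omega_i|-E'+i0}\,.
\end{equation}
The backward branch gives the complex conjugate factor. When the same species acts first on both branches the ordering is \eqref{nest}, and otherwise it is \eqref{cross}. Setting $E_2=E-\omega_1-\omega_3$, we obtain
\begin{equation}\label{Fexact}
\begin{split}
F=2\pi\!\int_{E_2>0}\!\!\!dE\,\varrho(E)\bigg\{&\int dE_1\,\gamma(E,E_1)\gamma(E_1,E_2)\Big[R_1(E_1)R_2^*(E_1)+R_3(E_1)R_4^*(E_1)\Big]\\
+&\int dE_1\,dE_3\,X(E;E_1,E_2,E_3)\Big[R_1(E_1)R_4^*(E_3)+R_3(E_1)R_2^*(E_3)\Big]\bigg\}\,.
\end{split}
\end{equation}
This is exact in $g$.

\subsection{Connected four-point function at first order}

At small $g$ the result is elementary for all signs of the frequencies. Let $\Var(E)$ be at most of order $C_QT_H^2$, and evaluate $T_H$ at the mean energy. Define
\begin{equation}
\Omega=\omega_1+\omega_2\,,\qquad s_i=\operatorname{sgn}\omega_i\,,\qquad n_i=\frac1{e^{|\omega_i|/T_H}-1}\,,
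\end{equation}
and
\begin{equation}\label{cq}
c_{ij}=s_i\big(n_i+\tfrac12\big)+s_j\big(n_j+\tfrac12\big)\,,\qquad q_{ij}=\tfrac12s_is_j(n_i+n_j)+\tfrac14(1+s_is_j)\,.
\end{equation}
We show in Appendix \ref{order} that the connected part of $F$ is
\begin{equation}\label{Fg}
\begin{split}
F_c={}&2\pi\delta(\Omega)\,\Var(E)\,\frac{|\omega_1\omega_3|}{4}\,\p_En_1\,\p_En_3\\
&-\frac{i\,\omega_1\omega_2\omega_3\omega_4}{4C\,(\Omega^2+\kappa^2)}\left[\frac{c_{12}\,q_{34}}{(\Omega+i0)^2}+\frac{q_{12}\,c_{34}}{(\Omega-i0)^2}\right].
\end{split}
\end{equation}
The first line is the Fourier transform of \eqref{cov}. For $\Var(E)=C_QT_H^2$ it is the BKK result with its transmission coefficients. The second line is the exchange term in \eqref{main2}. Since $1/C=g\kappa/2$, it is also of order $g$.

The exchange term is present at $\Omega\neq0$, where the first line vanishes. There it reduces to
\begin{equation}\label{cases}
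F_c=\frac{i\,\omega_1\omega_2\omega_3\omega_4}{4C\,\Omega^2(\Omega^2+\kappa^2)}\times
\begin{cases}
n_1n_3-n_2n_4\,, & (s_i)=(+,-,+,-)\,,\\
(1+n_1+n_2)\,n_4\,, & (s_i)=(+,+,+,-)\,,\\
0\,, & (s_i)=(+,+,-,-)\,.
\end{cases}
\end{equation}
The other cases follow by symmetry and complex conjugation. The first case describes a transfer of energy between two Hawking quanta. The second is a coherence between states whose numbers of quanta differ by two. All cases vanish when the $n_i$ do, as they must if the outgoing state is the vacuum.

\subsection{Intensity correlations}

Suppose we count quanta of $W$ near retarded time $0$, and quanta of $V$ near retarded time $\tau$. Take the detector wave packets to be smooth and compactly supported in frequency. Their time profiles in \eqref{scri} then fall faster than any power. As $\tau\to\infty$, the field $W$ acts first on both branches, and only the ordering \eqref{nest} survives. The time integrals set $E-E_1$ and $E_1-E_2$ equal to the detected frequencies.

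Let the earlier detector be tuned to $\omega'$ and the later one to $\omega$. The ratio of the coincidence rate to the product of the single rates approaches
\begin{equation}\label{R}
\mathcal R(\omega,\omega')=\frac{\int dE\,\varrho(E)\,n(E,\omega')\,n(E-\omega',\omega)}{\int dE\,\varrho(E)\,n(E,\omega')\;\int dE\,\varrho(E)\,n(E,\omega)}\,.
\end{equation}
The numerator is two steps of the cascade described by the master equation of \cite{Biggs}. That description is thus the large-separation limit of \eqref{Fexact}.

For a sharp mass, $\mathcal R=n(E-\omega',\omega)/n(E,\omega)$. We now show that
\begin{equation}\label{anti}
\mathcal R(\omega,\omega')<1\qquad\text{for all } g \text{ and all } 0<\omega,\omega'<E\,.
\end{equation}
It is enough to show that $n(E,\omega)$ increases with $E$. Put $a=2\pi k$ and $b=2\pi k'$, so that $b<a$ and $a\,da=b\,db$ at fixed $\omega$. Then
\begin{equation}
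\frac{d}{db}\frac1n=\frac{1+\frac ba\sinh a\sinh b-\cosh a\cosh b}{\sinh^2b}<\frac{1-\cosh(a-b)}{\sinh^2b}<0\,,
\end{equation}
which proves \eqref{anti}.

At small $g$, expanding \eqref{R} gives
\begin{equation}\label{Rg}
\mathcal R-1=\frac{g}{4\pi}\,\frac{\omega\omega'}{T_H^2}\,\big(1+n(\omega)\big)\left[\big(1+n(\omega')\big)\frac{\Var(E)}{C_QT_H^2}-1\right],
\end{equation}
where $n(\omega)$ is the Planck factor. The thermal variance makes this positive, while a sharp mass makes it negative.

This provides a check of \eqref{Fg} against the exact solution. For $\omega_1,\omega_3>0$ and small $\Omega$, we have $c_{12}\approx\Omega\,dn_1/d\omega_1$ and $q_{34}\approx-n_3$. The first exchange term then has a simple pole, and $i/(\Omega+i0)$ is the Fourier transform of $\Theta(\tau)$. Dividing its coefficient by the disconnected value $\omega_1\omega_3n_1n_3/4$ gives $-\omega_1\omega_3(1+n_1)/(C\kappa^2T_H)$. This is the last term of \eqref{Rg}.

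Finally, consider a sharp mass and detectors that count quanta of all frequencies. The single rate is $\Gamma(E)\propto\int d\omega\,\omega^2n(E,\omega)$. The ratio $\mathcal R$ is the average of $\Gamma(E-\omega')/\Gamma(E)$ with weight $\omega'^2n(E,\omega')$. At small $g$ we have $\Gamma\propto E^{3/2}$ and $\langle\omega'\rangle=\pi^4T_H/(30\zeta(3))$. At large $g$ we have $\omega^2n\propto\omega\sqrt{E-\omega}$ and $\Gamma\propto E^{5/2}$. The two limits are
\begin{equation}
\mathcal R\approx1-\frac{\pi^3g}{40\,\zeta(3)}\quad(g\ll1)\,,\qquad
\mathcal R\to\frac{\int_0^1d\xi\,\xi(1-\xi)^3}{\int_0^1d\xi\,\xi(1-\xi)^{1/2}}=\frac3{16}\quad(g\to\infty)\,.
\end{equation}

\section{Discussion}
\label{discuss}

We have expressed the correlators of the radiation from near-extremal collapse, at any $g$, in terms of one function: the mass distribution of the black hole. The size of the effect agrees with the estimate of BKK, but its form differs already at first order.

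\subsection{Collapse versus thermal states}

At $g=0$ the collapse state looks thermal in the throat, so it is natural to continue with thermal correlators. However, connected correlators at order $1/C_Q$ depend on the ensemble, as is well known in statistical mechanics \cite{LPV}. Here $1/C_Q=g/4\pi$, so this dependence enters at the very order of interest. The negative term in \eqref{Rg} reflects the loss of mass in the first emission. It is a counterpart of the correlations between successive quanta found in tunneling models \cite{KW,ZCYZ}.

The mass that enters $\varrho$ is the Bondi mass after the brief burst of radiation emitted as the shell approaches the throat. On dimensional grounds this burst carries an energy of order $1/r_0$, which exceeds $E$ in the strict scaling limit. A narrow $\varrho$ is then prepared by starting with a shell of sharp mass and conditioning on the measured energy of the burst.

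If the burst is not recorded, its fluctuations add to $\Var(E)$. We have not computed this addition. At fixed $r_0$ and $T_H$ it is of order $G^0$, while the thermal variance is of order $1/G$. It therefore does not affect the four-point function at first order in $G$.

\subsection{Scope of the results}
\label{scope}

The statements at finite $g$ are derived for the Hamiltonian \eqref{Hglobal}, which extends the motion beyond the physical patch. This extension plays no role at any order in $g$, because the trajectory \eqref{traj} stays in the patch for all $t>t_s$.

At finite $g$ we have only an estimate. With $p-P=p_0<0$, the mouth can leave the patch only if $P<|p_0|$. Acting with $O$ on the collapse state produces such a component with squared norm $p_0^2\langle e^{2\sigma}\rangle/8\pi$, and $e^\sigma$ decays exponentially along \eqref{traj}. We therefore expect the extension to be irrelevant once the shell's wave packet is well inside the throat, but we have not proved a uniform bound.

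We also have not shown that the nonpolynomial path integral of \cite{BKK} can be renormalized to give the same loop corrections. We avoided that question by quantizing in other canonical variables.

\subsection{Future directions}

It would be useful to compute the energy distribution of the initial burst, since it determines $\varrho$ when nothing is measured. Massive fields and higher partial waves should admit a similar treatment, since section \ref{exact} relies only on the invariance of the matter vacuum and the positivity of $P$. One could also keep the exponentials dropped in \eqref{scri}, and follow the correlations over the whole evaporation.

\appendix

\section{Liouville matrix elements}
\label{liouville}

We set $2C=1$ and work in $\Kc$, following the method of \cite{BAK}. The current has the expansion
\begin{equation}
j(x)=\int_0^\infty d\ell\,\sqrt{\frac{\ell}{4\pi}}\,\big(d_\ell\,e^{-i\ell x}+d_\ell^\dagger\,e^{i\ell x}\big)\,.
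\end{equation}
Creating a quantum of momentum $\ell$ raises $p$ by $\ell$. Between insertions the Hamiltonian is $-\p_\sigma^2+pe^\sigma$. Its eigenfunctions, normalized to $\delta(E-E')$, are
\begin{equation}
\langle\sigma|E,p\rangle=N_E\,K_{2ik}\big(2\sqrt{pe^\sigma}\big)\,,\qquad N_E^2=\frac{2\sinh2\pi k}{\pi^2}\,.
\end{equation}
Since $\Gc_E$ does not depend on the initial value of $p$, we send that value to zero at fixed wave packet. The external states are then plane waves $\langle\sigma|k\rangle=e^{-ik\sigma}/\sqrt{2\pi}$, and $\langle\tilde k|\Gc|k\rangle=\delta(k-\tilde k)\,\Gc_E$.

\subsection{Two-point function}

The Mellin transform $\int_0^\infty dz\,z^{s-1}K_{2\nu}(2\sqrt z)=\frac12\Gamma(s+\nu)\Gamma(s-\nu)$ gives
\begin{equation}
\langle E_1,\ell|e^\sigma|k\rangle=\ell^{-1+ik}\,\mu(E,E_1)\,,\qquad
\mu(E,E_1)=\frac{N_{E_1}}{2\sqrt{2\pi}}\,\Gamma(1-ik\pm ik_1)\,.
\end{equation}
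A $\pm$ sign inside a gamma function denotes the product over both signs. The integral over the momentum of the quantum is
\begin{equation}
\int_0^\infty\frac{\ell\,d\ell}{4\pi}\,\ell^{-2+i(k-\tilde k)}=\tfrac12\,\delta(k-\tilde k)\,,
\end{equation}
so $\gamma=\frac12|\mu|^2$. Using $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$, we obtain \eqref{two}.

\subsection{Crossed four-point function}

In \eqref{cross} the momentum $p$ runs through the values $0$, $\ell_1$, $\ell_1+\ell_2$, $\ell_2$, $0$. Put $\ell_1=\ell y$ and $\ell_2=\ell(1-y)$. The two middle matrix elements have the form
\begin{equation}
\langle E_2,\ell|e^\sigma|E_1,\ell y\rangle=\ell^{-1}I(E_2,E_1;y)\,.
\end{equation}
Formula 6.576.4 of \cite{GR}, for the integral of two Bessel functions, gives
\begin{equation}
I(E_2,E_1;y)=\frac{N_{E_1}N_{E_2}}{4}\,\Gamma(1\pm ik_1\pm ik_2)\,y^{ik_1}\,{}_2F_1\big(1+ik_1+ik_2,\,1+ik_1-ik_2;\,2;\,1-y\big)\,.
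\end{equation}
The measure is $\ell_1\ell_2\,d\ell_1d\ell_2/(4\pi)^2=\ell^3y(1-y)\,d\ell\,dy/(4\pi)^2$. The $\ell$ integral gives $2\pi\delta(k-\tilde k)$, and leaves
\begin{equation}\label{X}
X=\frac{\mu(E,E_1)\,\mu(E,E_3)^*}{8\pi}\int_0^1dy\,\Big(\frac{y}{1-y}\Big)^{ik}I(E_2,E_1;y)\,I(E_2,E_3;1-y)\,.
\end{equation}
The hypergeometric functions are bounded on $0<y<1$, so the integral converges absolutely. This is an integral representation of the crossing kernel of \cite{MTV}.

As a check, integrate over $E_2$ using completeness. With $z=e^\sigma$, the remaining integral factorizes in the variables $yz$ and $(1-y)z$, giving $\int dE_2\,X=\gamma(E,E_1)\gamma(E,E_3)$. This is required by \eqref{side}, because $V$ and $W$ commute at equal times.

\subsection{Energy flux}

The vacuum correlator is \eqref{two} with $\gamma$ replaced by $(E_1-E)\Theta(E_1-E)/4\pi$. Put $a=2\pi k$, $b=2\pi k_1$, and $h(y)=\operatorname{sgn}(y)/(e^{|y|}-1)$. Then
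\begin{equation}
\frac{\sinh b}{\cosh b-\cosh a}-\Theta(b-a)=h(b-a)+h(b+a)\,.
\end{equation}
Reflecting $b$ in the second term combines the two integrals into one,
\begin{equation}
\tilde T_{uu}=\frac1{(2\pi)^4}\int_{-\infty}^\infty db\,b\,(b^2-a^2)\,h(b-a)=\frac{2}{(2\pi)^4}\int_0^\infty dy\,\frac{2a^2y+y^3}{e^y-1}=\frac{k^2}6+\frac1{120}\,.
\end{equation}
Restoring $C$ gives \eqref{flux}.

\section{Four-point function at first order}
\label{order}

By \eqref{main1} we may use any state with the right mass distribution. Take a Gaussian wave packet around $x_0=\tanh(\kappa t/2)$, and write $x=x_0(t+\eps(t))$ with $\eps$ of order $\sqrt g$. Then
\begin{equation}
O=O_0+\p_t(\eps\,O_0)+\dots\,,
\end{equation}
where $O_0=\dot x_0\,j(x_0)$ is a free thermal current. At order $g$, the connected four-point function is the contraction of one $\eps$ from the $VV$ pair with one from the $WW$ pair.

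Such packets have $\Var(E)$ of order $T_H^2/g$. The result extends to narrower distributions, because by \eqref{main1} the variance enters at this order only through $\frac12\Var(E)\,\p_E^2$ acting on the free correlator.

\subsection{Propagator}

The quadratic Lagrangian is $\frac C2(\ddot\eps^{\,2}+\kappa^2\dot\eps^{\,2})$ \cite{MSY}. Its solutions are the M\"obius modes $1$ and $e^{\pm\kappa t}$, together with the mode $t\,\delta E/2E$ that changes the mass. Its retarded Green function gives
\begin{equation}
[\eps(t),\eps(0)]=\frac{i}{C\kappa^3}\,(\sinh\kappa t-\kappa t)\,.
\end{equation}
Label the forward and backward branches by $s=+$ and $s=-$, and write $\eps_s=\eps_c+\frac s2\eps_q$. Then
\begin{equation}
\langle\eps_q\eps_q\rangle=0\,,\qquad
\langle\eps_c(t)\eps_q(0)\rangle=\Theta(t)\,[\eps(t),\eps(0)]\,,\qquad
\langle\eps_c(t)\eps_c(t')\rangle=\tfrac12\langle\{\eps(t),\eps(t')\}\rangle\,.
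\end{equation}
A M\"obius mode in $\eps_c$ acts equally on both branches and leaves the matter contractions unchanged. So only the mode $t\,\delta E/2E$ contributes to $\langle\eps_c\eps_c\rangle$, and it gives the first line of \eqref{Fg}.

For the same reason we may subtract $\frac12e^{\kappa t}$, at all $t$, from $\Theta(t)(\sinh\kappa t-\kappa t)$. This leaves $-\frac12e^{-\kappa|t|}-\kappa t\,\Theta(t)$. The Fourier transform of $\langle\eps_c\eps_q\rangle$ is then
\begin{equation}\label{D}
D(\Omega)=\frac{i}{C\,(\Omega+i0)^2(\Omega^2+\kappa^2)}\,.
\end{equation}

\subsection{Vertex}

With $\nu(\omega)=\frac12\coth(\omega/2T_H)$, the free contour-ordered correlators are
\begin{equation}
G_{ss'}(\omega)=\frac\omega2\Big[\nu(\omega)-\frac{s-s'}{4}\Big]\,.
\end{equation}
We have dropped a $c$-number contact term in $G_{\pm\pm}$. It is supported at $\omega_1+\omega_2=0$, so it cannot contribute to \eqref{scri}, where frequencies on one branch have the same sign.

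The first-order variation of the contraction of $O_{s_1}(\omega_1)$ with $O_{s_2}(\omega_2)$ is
\begin{equation}
\begin{split}
\delta B_{12}&=-i\omega_1\,\eps_{s_1}(\Omega)\,G_{s_1s_2}(-\omega_2)-i\omega_2\,\eps_{s_2}(\Omega)\,G_{s_1s_2}(\omega_1)\\
&=-\frac i2\,\omega_1\omega_2\Big[(\nu_1+\nu_2)\,\eps_c(\Omega)+\frac12\Big(s_1\nu_2+s_2\nu_1+\frac{1-s_1s_2}2\Big)\eps_q(\Omega)\Big]\,,
\end{split}
\end{equation}
where $\nu_i=\nu(\omega_i)$. The rule \eqref{scri} sets $s_i=\operatorname{sgn}\omega_i$, so that $\nu_i=s_i(n_i+\frac12)$. The bracket then becomes $c_{12}\,\eps_c+q_{12}\,\eps_q$, with the coefficients \eqref{cq}. The mixed contractions in $\langle\delta B_{12}\,\delta B_{34}\rangle$ contribute
\begin{equation}
-\frac14\,\omega_1\omega_2\omega_3\omega_4\,\big[c_{12}\,q_{34}\,D(\Omega)+q_{12}\,c_{34}\,D(-\Omega)\big]
\end{equation}
to $F_c$. Inserting \eqref{D} gives the second line of \eqref{Fg}.

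\end{document}
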